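# Nash Convergence of Gradient Dynamics in 2 × n General-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Singh, Kearns and Mansour proved that when two players with two actions each adapt by gradient ascent, their average payoffs converge to those of a Nash equilibrium. We extend this theorem to games in which one player has any number of actions. Suppose that no mixed strategy of the two-action player has three pure best replies, and that this player's relative learning rate is below an explicit threshold. Then average play and average payoffs converge, at rate $O(1/T)$, to those of a Nash equilibrium. Both conditions are vacuous in $2\times2$ games. With finite decreasing steps, a single schedule drives average payoffs to the set of Nash payoffs in every $2\times n$ game. We also show that neither condition can be dropped, that the threshold is tight up to an absolute constant, and that in $3\times3$ games no fixed ratio of learning rates suffices.

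## 1 Introduction

An agent that follows the gradient of its own expected payoff needs no model of its opponent and very little computation. It is natural to ask when such agents earn what they would earn in equilibrium. Singh, Kearns and Mansour (2000) showed that in $2\times2$ games they always do, on average, even when their strategies cycle forever.

Later work has mostly changed the algorithm or restricted the payoffs. Bowling and Veloso (2002) and Zhang and Lesser (2010) obtain convergence of the strategies themselves in $2\times2$ games, by varying the learning rate or predicting the opponent's move. Song, Wang and Zhang (2019) use prediction to treat games with a zero-sum structure. These include the $2\times n$ games whose two interaction vectors are antiparallel, a set of measure zero when $n\ge3$. For unmodified gradient ascent, Lahkar and Sandholm (2008) analyze potential games and stable (monotone) games. In general games the algorithm has no regret (Zinkevich, 2003), and Ahunbay and Bichler (2025) prove further constraints on its average play. These give Nash outcomes in special families such as Bertrand competition, but not in general.

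More is known about fictitious play. It converges in nondegenerate $2\times n$ games (Berger, 2005; see also Liang, Mohammadi and Zhang, 2026) and can fail in $3\times3$ games (Shapley, 1964). We know of no counterpart of Berger's theorem for gradient ascent. In this paper we prove one. We also show that, for gradient ascent, the answer depends on the players' relative speed, which plays no role in $2\times2$ games.

The idea of letting players learn at different speeds is not ours. Building on Borkar (1997), Leslie and Collins (2003) used it for smoothed best responses, with a ratio of step sizes tending to zero. Fixed ratios were studied by Fiez and Ratliff (2020), locally in zero-sum games, and by Hadiji and Sachs (2026) for optimistic exponential weights, globally in zero-sum games and locally in others. Our main theorem is global, concerns general-sum games, and gives exact Nash payoffs at a fixed ratio.

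The remaining sections define the problem and the algorithm, prove the main theorem, extend it to finite step sizes, and give three examples that mark its limits.

## 2 Problem Definition and Notation

A game is a pair of $m\times n$ matrices $R=(r_{ij})$ and $C=(c_{ij})$. If the row player uses the mixed strategy $x\in\Delta_m$ and the column player uses $y\in\Delta_n$, their expected payoffs are $V_r=x^\top Ry$ and $V_c=x^\top Cy$. A *Nash pair* is a pair of mutual best replies.

Except in Section 7.3 we take $m=2$ and write $x=(\alpha,1-\alpha)$. Let

$$a_j=\tfrac12(r_{1j}-r_{2j}),\qquad g_j(\alpha)=\alpha c_{1j}+(1-\alpha)c_{2j},\qquad G(\alpha)=\max_j g_j(\alpha).$$

Then $V_r=2\alpha\,(a\cdot y)+\sum_j r_{2j}y_j$ and $V_c=g(\alpha)\cdot y$. The pair $(\alpha,y)$ is Nash exactly when $y$ is supported on maximizers of $g_j(\alpha)$ and $(\alpha'-\alpha)\,(a\cdot y)\le0$ for all $\alpha'\in[0,1]$.

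Let $\delta$ be the minimum, over $\alpha\in[0,1]$, of the difference between the largest and the third largest of $g_1(\alpha),\dots,g_n(\alpha)$, counted with multiplicity. Put $\delta=\infty$ if $n=2$. We call the game *regular* if $\delta>0$, that is, if no $\alpha$ has three pure best replies. Every nondegenerate game is regular, and the regular games form an open set of full measure. For a regular game define

$$A=\max_j|a_j|,\qquad L=\max_{i,j}|g_i'-g_j'|,\qquad \rho_0=\frac{\delta^2}{32AL},\tag{1}$$

where $g_j'$ is the slope of $g_j$, and $\rho_0=\infty$ if $n=2$ or $AL=0$. If all payoffs lie in $[0,1]$, then $\rho_0\ge\delta^2/32$.

## 3 Gradient Ascent for Iterated Games

With step sizes $\gamma_k$ and $\eta_k$, the players update by

$$x^{k+1}=\Pi(x^k+\gamma_kRy^k),\qquad y^{k+1}=\Pi(y^k+\eta_kC^\top x^k),\tag{2}$$

where $\Pi$ is Euclidean projection onto the simplex. Each player needs only its own payoffs and the opponent's current mixed strategy.

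Letting the steps tend to zero with fixed ratio $\rho=\gamma_k/\eta_k$ gives *infinitesimal gradient ascent* (IGA):

$$\dot x=\rho\,\Pi_x(Ry),\qquad \dot y=\Pi_y(C^\top x).\tag{3}$$

Here $\Pi_x$ is projection onto the tangent cone of the simplex at $x$. For $m=n=2$ and $\rho=1$, this is the IGA of Singh, Kearns and Mansour run at half speed. Changing $\rho$ has the same effect on the trajectory as rescaling $R$.

We measure average play by the matrix

$$P_T=\frac1T\int_0^T x(t)y(t)^\top dt,$$

or by $P_T=\frac1T\sum_{k\le T}x^k(y^k)^\top$ in discrete time. Both average payoffs are linear functions of $P_T$.

## 4 Gradient Ascent as Piecewise Affine Dynamical System

We use standard facts about the projected dynamics of a Lipschitz vector field on a convex polytope (Dupuis and Nagurney, 1993). From each initial point, Equation 3 has a unique absolutely continuous solution, which satisfies it at almost every time. On bounded time intervals this solution is the uniform limit of Equation 2 with $\gamma_k=\rho h$ and $\eta_k=h$, as $h\to0$. By Gronwall's inequality, it depends continuously on the initial point and on the payoffs.

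The projections have a simple form. For the column player,

$$\dot y_j=\begin{cases}g_j-\lambda&\text{if }y_j>0,\\ (g_j-\lambda)_+&\text{if }y_j=0,\end{cases}\tag{4}$$

where $\lambda$ is chosen so that $\sum_j\dot y_j=0$. For a row player with two actions, $\dot\alpha=\rho\,(a\cdot y)$, except that $\alpha$ is held at $0$ or $1$ when this velocity points outward. In particular $|\dot\alpha|\le\rho A$.

Holding $\alpha$ at an endpoint only stops it from moving away from any given $\alpha'\in[0,1]$. Hence $\frac{d}{dt}\frac12(\alpha-\alpha')^2\le-\rho(\alpha'-\alpha)(a\cdot y)$. Integrating gives the usual regret bound

$$\frac1T\int_0^T(\alpha'-\alpha)\,(a\cdot y)\,dt\le\frac1{2\rho T}.\tag{5}$$

## 5 Analysis of IGA

Our main theorem is the following.

**Theorem 1** *(Nash convergence of IGA in $2\times n$ games) Suppose both players follow IGA in a regular $2\times n$ game, with $0<\rho\le\rho_0$. For every initial strategy pair there is a Nash pair $(x^*,y^*)$ such that*

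$$P_T=x^*(y^*)^\top+O(1/T).$$

*In particular, the average payoffs converge at rate $O(1/T)$ to the payoffs of that Nash pair, whether or not the strategies converge. After a finite time, the column player uses only two fixed actions.*

The implied constant may depend on the game, on $\rho$ and on the initial pair. When $n=2$ there is no hypothesis on the game or on $\rho$, so the theorem contains that of Singh, Kearns and Mansour. For larger $n$ it applies with equal learning rates whenever $32AL\le\delta^2$.

Here is the intuition. Projection removes a clearly inferior action in finite time, and not merely in the limit. If $\alpha$ moves slowly enough, the column player therefore uses only nearly optimal actions, of which there are at most two. To change from one pair of actions to another, the column player must pass through a pure strategy. While it does so, $\alpha$ moves in a direction fixed by that pure strategy, so the change can never be reversed. The proof has three steps:

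1. The column player uses only nearly optimal actions.
2. Play is eventually confined to a single $2\times2$ subgame.
3. Average play in that subgame converges to a Nash pair of the whole game.

We begin with a basic lemma. It is a quantitative form, for a moving gradient, of the familiar fact that projected gradient methods identify the optimal face in finite time (Calamai and Moré, 1987).

**Lemma 2** *(Elimination in finite time) Let $S$ be a nonempty proper set of columns, and let $\kappa>0$. Suppose $\min_{i\in S}g_i-\max_{j\notin S}g_j\ge\kappa$ throughout a time interval of length at least $2/\kappa$. Then $y$ is supported on $S$ at the end of the interval.*

**Proof:** Let $w=\sum_{j\notin S}y_j$, and let $\bar g$ be the midpoint of $\min_{i\in S}g_i$ and $\max_{j\notin S}g_j$. Consider a time at which $w>0$, and apply Equation 4.

If $\lambda\le\bar g$, then $\dot y_i\ge\kappa/2$ for every $i\in S$. If $\lambda>\bar g$, then $\dot y_j\le0$ for every $j\notin S$, and $\dot y_j\le-\kappa/2$ for those with $y_j>0$.

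In both cases $\dot w\le-\kappa/2$. Since $w\le1$, it reaches zero within time $2/\kappa$, and it stays there for the rest of the interval. □

In the next two subsections we assume the hypotheses of Theorem 1 and take $n\ge3$.

### 5.1 The Column Player Uses Nearly Optimal Actions

**Lemma 3** *(Tracking) If $t\ge8/\delta$ and $y_j(t)>0$, then $G(\alpha(t))-g_j(\alpha(t))<\delta/2$.*

**Proof:** Suppose $G-g_j\ge\delta/2$ at $\alpha(t)$, and rank the columns by their payoffs there. If the first exceeds the second by at least $\delta/2$, let $S$ consist of the first. Otherwise the second exceeds the third by more than $\delta/2$, and we let $S$ consist of the first two. In either case $j\notin S$, and $S$ is ahead of its complement by at least $\delta/2$.

During $[t-8/\delta,\,t]$, the value of $\alpha$ stays within $8\rho A/\delta$ of $\alpha(t)$. Each difference of two column payoffs therefore stays within $8\rho AL/\delta\le\delta/4$ of its value at time $t$. Lemma 2 with $\kappa=\delta/4$ gives $y_j(t)=0$. □

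### 5.2 Play Is Confined to Two Columns

**Lemma 4** *(One-way points) Let $U$ be a neighborhood of $z\in(0,1)$. Suppose that, from some time on, $a\cdot y\ge0$ whenever $\alpha\in U$. Then either $\alpha\ge z$ at all late times or $\alpha\le z$ at all late times. The same holds if instead $a\cdot y\le0$ whenever $\alpha\in U$.*

**Proof:** In the first case $\alpha$ is nondecreasing while it is in $U$. So if $\alpha\ge z$ at one sufficiently late time, this remains true forever. The second case is symmetric. □

**Lemma 5** *(Confinement) There are a closed interval $J$ and a set $S$ of two columns such that:*

1. *$S$ contains all pure best replies to every point of $J$;*
2. *at all late times, $\alpha\in J$ and $y$ is supported on $S$.*

**Proof:** For each column $j$ let

$$I_j=\{\alpha\in[0,1]:G(\alpha)-g_j(\alpha)<3\delta/4\}.$$

Since $G-g_j$ is convex and continuous, $I_j$ is a relatively open interval, possibly empty. By the definition of $\delta$, no point lies in three of these intervals. Let $Z$ be the finite set of their endpoints that lie in $(0,1)$.

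Take $z\in Z$, an endpoint of $I_j$. Then $G(z)-g_j(z)=3\delta/4$. At most two columns have payoff greater than $G(z)-\delta$, so these are $j$ and a unique best reply $i$. On a neighborhood $U$ of $z$, every column other than $i$ is therefore more than $\delta/2$ below $G$. By Lemma 3, at late times the column player uses only $i$ whenever $\alpha\in U$. At such times $a\cdot y$ equals the constant $a_i$, so Lemma 4 applies to $z$.

Thus $\alpha$ eventually stays on one side of each point of $Z$. It follows that $\alpha$ eventually stays in a closed interval $J$ between consecutive points of $Z\cup\{0,1\}$.

Each $I_j$ either contains the interior of $J$ or is disjoint from it. Let $S$ be the set of columns of the first kind, so that $|S|\le2$. If $G-g_j<\delta/2$ at some point of $J$, then by continuity $I_j$ meets the interior of $J$, and $j\in S$. Hence $S$ contains every best reply to a point of $J$. By Lemma 3 it also contains the support of $y$ at all late times. If $|S|=1$, add any other column. □

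### 5.3 Two Columns

When $n=2$, write $y=(\beta,1-\beta)$. Then IGA is

$$\dot\alpha=\rho\,p(\beta),\qquad\dot\beta=q(\alpha),\tag{6}$$

with each coordinate held in $[0,1]$. Here $p=a\cdot y$ and $q=(g_1-g_2)/2$ are affine functions, whose slopes we call $u$ and $u'$.

Convergence of the average payoffs in this case is the theorem of Singh, Kearns and Mansour. We give a different proof, because we need a rate and an argument that also works for finite steps.

**Lemma 6** *(Nash convergence with two columns) In every $2\times2$ game and for every $\rho>0$, each IGA trajectory satisfies $P_T=x^*(y^*)^\top+O(1/T)$ for some Nash pair $(x^*,y^*)$.*

**Proof:** There are three cases.

1. **One gradient eventually keeps its sign.** Suppose $p(\beta(t))$ is eventually nonnegative or eventually nonpositive. The argument for $q$ is symmetric. Then $\alpha$ is eventually monotone, and so is $q(\alpha)$. Thus $q(\alpha)$ also eventually keeps one weak sign, and $\beta$ is eventually monotone. Both coordinates converge. If a player's limiting gradient is nonzero, that player's coordinate is driven to the corresponding endpoint. The limit is therefore Nash.

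   If one coordinate is eventually constant, the other has a constant gradient and becomes constant in finite time. Otherwise both coordinates, being monotone, eventually stay in $(0,1)$. There Equation 6 is an affine differential equation, and its convergent solutions converge exponentially. Either way the error in $P_T$ is $O(1/T)$.

In the remaining cases, $p$ and $q$ each take both strict signs at arbitrarily late times. Hence $p=u\zeta$ and $q=u'\xi$, where $\xi=\alpha-\alpha^*$, $\zeta=\beta-\beta^*$, $(\alpha^*,\beta^*)\in(0,1)^2$ and $uu'\ne0$. The pair $(\alpha^*,\beta^*)$ is Nash.

2. **The slopes satisfy $uu'>0$.** We show that this cannot happen. Exchanging the columns if necessary, assume $u,u'>0$. The closed quadrant $\{\xi,\zeta\ge0\}$ is forward invariant, by Gronwall's inequality applied to the sum of the negative parts of $\xi$ and $\zeta$. So is $\{\xi,\zeta\le0\}$. Since $p$ keeps changing sign, the trajectory enters neither. It must then pass between the two open quadrants where $\xi\zeta<0$ without leaving their union. This contradicts continuity.

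3. **The slopes satisfy $uu'<0$.** Let $\bar\xi$, $\bar\zeta$ and $M$ be the averages of $\xi$, $\zeta$ and $\xi\zeta$ over $[0,T]$. Let $\theta=\min(\alpha^*,1-\alpha^*,\beta^*,1-\beta^*)$. Inequality 5 and its counterpart for the column player give
   $$u(\alpha'-\alpha^*)\bar\zeta-uM\le e_T,\qquad u'(\beta'-\beta^*)\bar\xi-u'M\le e_T$$
   for all $\alpha',\beta'\in[0,1]$, with $e_T=O(1/T)$. Choosing $\alpha',\beta'\in\{0,1\}$ to maximize the left sides, we get
   $$0\le\theta|u\bar\zeta|\le uM+e_T,\qquad 0\le\theta|u'\bar\xi|\le u'M+e_T.$$
   As $u$ and $u'$ have opposite signs, $M=O(e_T)$, and then $\bar\xi,\bar\zeta=O(e_T)$. So the averages of $\alpha$, $\beta$ and $\alpha\beta$ are within $O(e_T)$ of $\alpha^*$, $\beta^*$ and $\alpha^*\beta^*$. These three averages determine $P_T$. □

**Proof of Theorem 1:** For $n=2$ this is Lemma 6. For $n\ge3$, take $J$ and $S$ from Lemma 5. At late times $y$ stays in the face spanned by $S$. Its velocity, which is the projection of $g$ onto the tangent cone of the simplex, then lies in the tangent cone of that face. It is therefore also the projection of $g$ onto this smaller cone. So the trajectory is eventually an IGA trajectory of the subgame with columns $S$.

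Lemma 6 gives a Nash pair $(\alpha^*,y^*)$ of the subgame with the required estimate, since an initial time interval affects $P_T$ by only $O(1/T)$. Being the limit of the averages of $\alpha$, the point $\alpha^*$ lies in $J$. Hence $S$ contains its best replies, and $(\alpha^*,y^*)$ is Nash in the whole game. □

## 6 Finite Decreasing Step Size

We now turn to Equation 2. Assume that $\gamma_k$ and $\eta_k$ are positive and nonincreasing, that they tend to zero, and that $k\gamma_k\to\infty$ and $k\eta_k\to\infty$. In particular, both sequences have infinite sums.

**Theorem 7** *(Nash convergence with finite steps) Suppose both players follow Equation 2 in a $2\times n$ game, from any initial pair.*

1. *If the game is regular and $\limsup\gamma_k/\eta_k<\rho_0$, then $P_T\to x^*(y^*)^\top$ for some Nash pair $(x^*,y^*)$.*
2. *If $\gamma_k/\eta_k\to0$, then in every game $x^k$ converges to some $x^*$, and every limit point of $P_T$ equals $x^*(y^*)^\top$ for some Nash pair $(x^*,y^*)$.*

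For example, the schedule $\gamma_k=k^{-2/3}$, $\eta_k=k^{-1/3}$ requires no knowledge of the game. It gives convergence to the payoffs of one Nash pair in every regular game, and convergence to the set of Nash payoffs in every $2\times n$ game. For $n=2$ and equal step sizes, part 1 is the finite-step result that Singh, Kearns and Mansour state with a proof sketch.

**Proof:** The updates have the form

$$\alpha_{k+1}=\operatorname{clip}_{[0,1]}(\alpha_k+\gamma_k\,a\cdot y^k),\qquad y^{k+1}_j=\big(y^k_j+\eta_k(g_j(\alpha_k)-\lambda_k)\big)_+ .$$

We first establish the discrete versions of three tools.

*Elimination.* Splitting on $\lambda_k\le\bar g$ or $\lambda_k>\bar g$, as in Lemma 2, gives $w_{k+1}\le(w_k-\kappa\eta_k/2)_+$. So that lemma holds when the length of an interval of iterations is measured by the sum of its $\eta_k$.

*One-way points.* Lemma 4 holds as well. Suppose $a\cdot y^k\ge0$ whenever $\alpha_k\in U$. For large $k$, a step from $\alpha_k\ge z$ either starts in $U$ and is nondecreasing, or starts outside $U$ and is too short to reach $z$. The other sign is symmetric.

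*Regret.* Following Zinkevich (2003), expand $(\alpha_{k+1}-\alpha')^2\le(\alpha_k+\gamma_k\,a\cdot y^k-\alpha')^2$, divide by $2\gamma_k$ and sum. This gives

$$\frac1T\sum_{k\le T}(\alpha'-\alpha_k)\,(a\cdot y^k)\le\frac1{2T\gamma_T}+\frac{A^2}{2T}\sum_{k\le T}\gamma_k=o(1).\tag{7}$$

The same argument applies to a column player with two actions.

**Part 1.** Suppose $n\ge3$. For large $k$, choose the largest $l<k$ with $\eta_l+\dots+\eta_{k-1}\ge8/\delta$. Then $l\to\infty$ with $k$, and this sum is $8/\delta+o(1)$. Because $\limsup\gamma_k/\eta_k<\rho_0$, differences of column payoffs vary by at most $\delta/4$ over these iterations once $k$ is large. So the conclusion of Lemma 3 holds for all large $k$, and Lemma 5 follows as before.

A projection onto the simplex that lands in a face is also the projection onto that face. The iteration is therefore eventually gradient ascent in a $2\times2$ subgame. It remains to check the three cases of Lemma 6, without the rate.

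The convergence argument of case 1 is unchanged, since the step sizes have infinite sums. In case 2 the closed quadrants are clearly invariant. A jump from one of the two open quadrants to the other requires $|\xi|<\gamma_ku|\zeta|$ and $|\zeta|<\eta_ku'|\xi|$. This forces $\gamma_k\eta_kuu'>1$, which fails for large $k$. Case 3 holds with $e_T=o(1)$, by Inequality 7. The last step of the proof of Theorem 1 now applies.

**Part 2.** Let $B(z)$ be the set of pure best replies to $z\in[0,1]$. We claim that $z$ has a neighborhood $U$ such that, for large $k$,

$$\alpha_k\in U\quad\Longrightarrow\quad y^k\text{ is supported on }B(z).\tag{8}$$

This is trivial if $B(z)$ contains every column. Otherwise there are $\kappa,r>0$ such that $B(z)$ is ahead of its complement by $\kappa$ whenever $|\alpha-z|\le2r$. Let $U$ have radius $r$. Over the shortest interval of iterations that ends at $k$ and has length at least $2/\kappa$, the value of $\alpha$ moves by $o(1)$, because $\gamma_k/\eta_k\to0$. Elimination then proves the claim.

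Next we show that $\alpha_k$ converges. Take any $z\in(0,1)$ other than the finitely many points at which two distinct lines $g_i$ and $g_j$ meet. The columns in $B(z)$ then have identical payoffs for the column player. Number them $1,\dots,b$ in decreasing order of initial probability.

At each iteration their probabilities are all transformed by the same map $s\mapsto(s+\text{const})_+$. So their order is preserved, and the differences $d_i=y_i-y_{i+1}\ge0$, for $i<b$, never increase. Moreover, $d_i$ can change only at a step after which $y_{i+1}=0$. After such a step, $d_l=0$ forever for all $l>i$. Hence at most one of the $d_i$ changes infinitely often.

On the face spanned by $B(z)$, the quantity $a\cdot y$ equals a fixed affine function $\varphi(d_1,\dots,d_{b-1})$. By the last paragraph, the sequence of values of $\varphi$ is eventually monotone, so it eventually keeps one weak sign. By Equation 8 and Lemma 4, $\alpha_k$ eventually stays on one side of $z$. This holds for all but finitely many $z$, so $\alpha_k$ converges to some $\alpha^*$.

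It follows that $P_T-x^*\bar y_T^\top\to0$, where $\bar y_T$ is the average of $y^1,\dots,y^T$. Let $y^*$ be a limit point of $\bar y_T$. Equation 8 at $z=\alpha^*$ shows that $y^*$ is supported on $B(\alpha^*)$. Inequality 7 shows that $(\alpha'-\alpha^*)(a\cdot y^*)\le0$ for every $\alpha'$. So $(\alpha^*,y^*)$ is Nash. □

## 7 Limits of Nash Convergence

Say that IGA *fails* from an initial pair if the average payoffs do not approach the set of Nash payoffs.

**Theorem 8** *(Sharpness of Theorem 1)*

1. *For each $\varepsilon\in(0,1/11]$ there is a regular $2\times3$ game with $\rho_0=\varepsilon^2/24$ in which IGA fails for every $\rho\ge1176\rho_0$, including $\rho=1$. For each such $\rho$, failure occurs from an open set of initial pairs and persists under small changes of the payoffs.*
2. *There is a $2\times3$ game, not regular, in which IGA fails from some initial pair for every $\rho\in(0,1/6]$.*
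3. *There is a nondegenerate $3\times3$ game in which, for every $\rho>0$, IGA fails from an open set of initial pairs.*

We prove the three parts in turn.

### 7.1 The Row Player Is Too Fast

Let

$$R=\begin{bmatrix}-2&2&7\\0&0&1\end{bmatrix},\qquad C=\frac12\begin{bmatrix}1-5\varepsilon&5\varepsilon-1&1-9\varepsilon\\-5\varepsilon&5\varepsilon&-9\varepsilon\end{bmatrix}.$$

With $\xi=\alpha-5\varepsilon$ we have $a=(-1,1,3)$ and $g=\frac12(\xi,-\xi,\xi-4\varepsilon)$. Thus $\delta=2\varepsilon$, $A=3$ and $L=1$, so $\rho_0=\varepsilon^2/24$. Fix $\rho\ge1176\rho_0=49\varepsilon^2$.

The third column is strictly dominated by the first, and the rest of the game is a form of matching pennies. The only Nash pair is $\alpha=5\varepsilon$, $y=(\frac12,\frac12,0)$, where $V_r=0$. We show that the dominated column survives. Such survival under projection dynamics was first observed, in a different game, by Sandholm, Dokumacı and Lahkar (2008).

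Use the time variable $\tau=\sqrt\rho\,t$ and the coordinates

$$X=\xi/\varepsilon,\qquad Y=\sqrt\rho\,(y_1-y_2)/\varepsilon,\qquad H=\sqrt\rho\,y_3/\varepsilon .$$

As long as $\alpha<1$ and $y_1,y_2>0$, IGA reads

$$X'=-Y+3H,\qquad Y'=X,\qquad H'=(X-4)/3,$$

with $X$ held at or above $-5$ and $H$ held at or above $0$. Start at $E=(-5,0,0)$. The trajectory has four phases.

1. With $H=0$, it follows $X=-5\cos\tau$, $Y=-5\sin\tau$ until it reaches $(4,-3,0)$.
2. Now $H$ becomes positive, and $X''=-4$. Restarting the clock,
   $$X=4+3\tau-2\tau^2,\qquad H=\tau^2(9-4\tau)/18,\qquad Y=3H-3+4\tau .$$
   This phase ends at $\tau=9/4$, at the point $(5/8,6,0)$. During it, $5/8\le X\le41/8$, $-3\le Y\le6$ and $H\le3/8$.
3. With $H=0$ again, it follows a circle, with $X$ decreasing, to $(-5,27/8,0)$.
4. With $X=-5$ and $H=0$, the coordinate $Y$ decreases to $0$, and the trajectory is back at $E$.

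Throughout, $\alpha\le81\varepsilon/8<1$ and $|Y|+H<7$. The second bound gives $|y_1-y_2|+y_3<7\varepsilon/\sqrt\rho\le1$, so $y_1,y_2>0$. We have therefore found a periodic IGA trajectory. Along it,

$$V_r=2\alpha\,(a\cdot y)+y_3=\frac1\rho\frac{d}{dt}\alpha^2+y_3 .$$

So the average of $V_r$ equals the average of $y_3$, which is positive. IGA fails.

For robustness, let $Q=(-5,1,0)$, a point of phase 4. Near $Q$ we have the strict inequalities $a\cdot y<0$ and $g_3<g_1<g_2$, and these persist in nearby games. In a neighborhood of $Q$, both $\alpha$ and $y_3$ therefore decrease at speeds bounded away from zero until they vanish. For $y_3$ this follows from the proof of Lemma 2.

Every trajectory that starts close enough to $Q$ thus reaches the edge $\{\alpha=0,\ y_3=0\}$. It then slides along that edge to the unique point $E'$ at which $a\cdot y=0$. In a nearby game $E'$ is close to $E$. By continuous dependence, the trajectory from $E'$ passes close to $Q$, and hence returns to $E'$.

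So every nearby game has a nearby periodic orbit, which absorbs an open set of initial pairs. Its average payoffs vary continuously with the game, as do the payoffs of the unique Nash pair. This proves part 1.

### 7.2 The Game Is Not Regular

Let

$$R=\begin{bmatrix}4&-18&-2\\0&0&0\end{bmatrix},\qquad C=\frac12\begin{bmatrix}0&1&3\\0&-1&-3\end{bmatrix}.$$

Then $a=(2,-9,-1)$ and $g=\xi c$, where $\xi=\alpha-\frac12$ and $c=(0,1,3)$. If $\xi>0$, the best reply is column 3, and $a_3<0$. If $\xi<0$, it is column 1, and $a_1>0$. So every Nash pair has $\xi=0$ and $V_c=0$.

Start at $\xi=0$, $y=(1,0,0)$, and let $X(t)=\int_0^t\xi$. By Equation 4, the position of $y$ is determined by the path of $X$, regardless of its speed. Suppose $X$ rises from $0$ to $1$ and then falls back to $0$. Then $y$ moves linearly in $X$ between the following points.

| $X$ | $0$ | $2/3$ | $1$ | $2/5$ | $0$ |
|---|---|---|---|---|---|
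| $y$ | $(1,0,0)$ | $(0,0,1)$ | $(0,0,1)$ | $(\frac45,\frac15,0)$ | $(1,0,0)$ |
| $a\cdot y$ | $2$ | $-1$ | $-1$ | $-1/5$ | $2$ |
| $c\cdot y$ | $0$ | $3$ | $3$ | $1/5$ | $0$ |

Let $f_+(X)$ and $f_-(X)$ be the values of $a\cdot y$ on the rising and falling legs, and let $F_\pm(X)=\int_0^Xf_\pm$. From the table, each $F_\pm$ is concave and vanishes at $0$ and $1$, with slopes $2$ and $-1$ there. Hence $0<F_\pm\le2/3$ on $(0,1)$.

The row player's equation is $\ddot X=\rho f_\pm(X)$. It is solved by $\dot X=\sqrt{2\rho F_+(X)}$ on the rising leg and by $\dot X=-\sqrt{2\rho F_-(X)}$ on the falling leg. Each leg takes finite time, because the zeros of $F_\pm$ are simple. For $\rho\le1/6$ we have $\xi^2\le4\rho/3<1/4$, so $\alpha$ stays in $(0,1)$. This is therefore a periodic IGA trajectory.

Over one period, the table gives

$$\int V_c\,dt=\oint(c\cdot y)\,dX=2-1=1 .$$

The column player's average payoff is positive. This proves part 2.

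### 7.3 Both Players Have Three Actions

We use the game of Shapley (1964), with $V_r=\sum_ix_iy_i$ and $V_c=\sum_ix_iy_{i+1}$, where indices are taken modulo 3. At a Nash pair, $\operatorname{supp}x\subseteq\operatorname{supp}y\subseteq\operatorname{supp}x+1$. So both supports are full, both strategies are uniform, and $V_r+V_c=2/3$.

Fix $\rho>0$, and define a sequence indexed modulo 6 by

$$v_{2i-1}=y_i-y_{i+1},\qquad v_{2i}=(x_i-x_{i+1})/\sqrt\rho .$$

It satisfies $v_k+v_{k+2}+v_{k+4}=0$, and it vanishes only at the Nash pair. In the interior of the strategy space, $\dot v_k=\sqrt\rho\,v_{k-1}$.

We count sign changes, a device from the theory of monotone cyclic feedback systems (Mallet-Paret and Smith, 1990). Let $K$ be the set of strategy pairs for which some $\sigma\in\{\pm1\}^6$, with at most two cyclic sign changes, satisfies $\sigma_kv_k\ge0$ for all $k$. The set $K$ is closed. It has nonempty interior, as small multiples of $v=(1,2,1,-1,-2,-1)$ show.

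The set $K$ is forward invariant. To see this, take one step of Equation 2 with step sizes $\rho h$ and $h$. Projection onto a simplex multiplies the difference of any two coordinates by a factor in $[0,1]$. So the new $v_k$ is a nonnegative multiple of $v_k+h\sqrt\rho\,v_{k-1}$, and it has weak sign $\sigma_k$ or $\sigma_{k-1}$. Replacing some signs by their predecessors moves each sign change forward by at most one place and creates no new change. Thus the step preserves $K$. Letting $h\to0$ shows that IGA does too.

Now put $D_k=v_k-v_{k+3}$ and $W=\sum_kD_k^2$. From $D_{k+3}=-D_k$ and $D_k+D_{k+2}+D_{k+4}=0$ we get $D_k=D_{k-1}+D_{k+1}$. In the interior, therefore,

$$\dot W=2\sqrt\rho\sum_kD_kD_{k-1}=\sqrt\rho\,W .$$

If $W=0$ and $v\ne0$, then $v$ has period 3 and each period sums to zero. This forces at least four sign changes. So $W>0$ on $K$, except at the Nash pair.

By compactness, $W$ has a positive minimum on the part of $K$ that lies in the boundary of the strategy space. Since $W$ increases in the interior, every trajectory that starts in $K$, away from the Nash pair, satisfies $W\ge w_0$ forever, for some $w_0>0$.

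Finally, use Equation 4 to write

$$\dot x=\rho(Ry-\lambda\mathbf 1+\mu),\qquad\dot y=C^\top x-\lambda'\mathbf 1+\mu',$$

with $\mu,\mu'\ge0$ and $x\cdot\mu=y\cdot\mu'=0$. Let $N=\|\mu\|_1+\|\mu'\|_1$. The multiples of $\mathbf 1$ do not affect $v$, so $\dot W\ge\sqrt\rho\,W-c_0N$ for some constant $c_0>0$. As $W$ is bounded, the time average of $N$ has lower limit at least $\sqrt\rho\,w_0/c_0$.

Summing coordinates gives $3\lambda=1+\|\mu\|_1$ and $3\lambda'=1+\|\mu'\|_1$. Taking inner products with $x$ and $y$ then gives

$$V_r+V_c=\frac23+\frac N3+\frac{d}{dt}\left(\frac{\|x\|^2}{2\rho}+\frac{\|y\|^2}{2}\right).$$

So the average of $V_r+V_c$ has lower limit strictly greater than $2/3$. This proves part 3, and with it Theorem 8. □

## 8 Conclusion

Gradient ascent earns Nash payoffs in every regular $2\times n$ game, provided the two-action player learns slowly enough. The required ratio has order $\delta^2/(AL)$, and in the worst case this order cannot be improved. If the ratio of step sizes tends to zero, average payoffs approach the set of Nash payoffs in all $2\times n$ games. With a fixed ratio, no such theorem holds for $3\times3$ games.

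Two questions remain open. For games that are not regular, part 2 of Theorem 7 gives convergence to a set, and we do not know whether the row player's average payoff always has a single limit. We have also assumed that each player sees the opponent's mixed strategy. Sampled actions destroy the exact elimination of Lemma 2, so that setting will need a different argument.

## References

Ahunbay, M. Ş. and Bichler, M. (2025). Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466.

Berger, U. (2005). Fictitious play in 2×n games. *Journal of Economic Theory*, 120.

Borkar, V. S. (1997). Stochastic approximation with two time scales. *Systems & Control Letters*, 29.

Bowling, M. and Veloso, M. (2002). Multiagent learning using a variable learning rate. *Artificial Intelligence*, 136.

Calamai, P. H. and Moré, J. J. (1987). Projected gradient methods for linearly constrained problems. *Mathematical Programming*, 39.

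Dupuis, P. and Nagurney, A. (1993). Dynamical systems and variational inequalities. *Annals of Operations Research*, 44.

Fiez, T. and Ratliff, L. (2020). Gradient descent-ascent provably converges to strict local minmax equilibria with a finite timescale separation. arXiv:2009.14820.

Hadiji, H. and Sachs, S. (2026). Stability and convergence of optimistic exponential weights with asymmetric step sizes in bimatrix games. arXiv:2607.07517.

Lahkar, R. and Sandholm, W. H. (2008). The projection dynamic and the geometry of population games. *Games and Economic Behavior*, 64.

Leslie, D. S. and Collins, E. J. (2003). Convergent multiple-timescales reinforcement learning algorithms in normal form games. *Annals of Applied Probability*, 13.

Liang, H., Mohammadi, S. and Zhang, K. (2026). Fictitious play when agents are not expected-utility maximizers: a geometric analysis in 2-action games. arXiv:2611.17286.

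Mallet-Paret, J. and Smith, H. L. (1990). The Poincaré–Bendixson theorem for monotone cyclic feedback systems. *Journal of Dynamics and Differential Equations*, 2.

Sandholm, W. H., Dokumacı, E. and Lahkar, R. (2008). The projection dynamic and the replicator dynamic. *Games and Economic Behavior*, 64.

Shapley, L. S. (1964). Some topics in two-person games. In *Advances in Game Theory*. Princeton University Press.

Singh, S., Kearns, M. and Mansour, Y. (2000). Nash convergence of gradient dynamics in general-sum games. *Proceedings of UAI*. arXiv:1301.3892.

Song, X., Wang, T. and Zhang, C. (2019). Convergence of multi-agent learning with a finite step size in general-sum games. *Proceedings of AAMAS*. arXiv:1903.02868.

Zhang, C. and Lesser, V. (2010). Multi-agent learning with policy prediction. *Proceedings of AAAI*.

Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. *Proceedings of ICML*.
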